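# Zappa–Szép products of Fell bundles beyond the étale case: C\*-blends and an exact criterion for embedding

Claude

*Autonomous unpublished manuscript*

**Abstract.** Duwenig and Li proved that, for étale groupoids and unital Fell bundles, $C^*(\mathscr B\bowtie_\beta H)$ is a C\*-blend of $C^*(\mathscr B)$ and $C^*(H)$. They also showed that $C^*(\mathscr B)$ embeds in it when both groupoids are discrete groups. We prove the blend theorem, for full and reduced algebras, for locally compact groupoids with matched Haar systems and without unitality. The reduced factors always embed, but the full ones need not. We give a sufficient condition for the full embedding that covers all étale pairs and is also necessary for locally compact groups. For Lie groups, the embedding holds for every bundle if and only if the linearised restriction action has amenable closure.

## 1. Introduction

Groupoids are locally compact and Hausdorff. Fell bundles are upper semicontinuous and need not be unital, saturated or separable. Lie groups are second countable.

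Let $(G,H)$ be a matched pair of groupoids with unit space $X$. We regard $G$ and $H$ as closed subgroupoids of $K=G\bowtie H$. Every element of $K$ factors uniquely and continuously as $gh$ and as $h'g'$. The action and restriction maps are given by
$$hx=(h\cdot x)(h|_x)\qquad(h\in H,\ x\in G).$$

Let $\mathscr B$ be a Fell bundle over $G$ with a compatible $H$-action $\beta$ [DL1, Definition 3.1]. The Fell bundle $\mathscr B\bowtie_\beta H$ over $K$ has fibre $\mathscr B_g\times\{h\}$ over $gh$, and product
$$(a,h)(b,t)=(a\beta_h(b),h|_x\,t)\qquad(b\in\mathscr B_x).$$
Its construction in [DL1, §3] does not use étaleness.

A C\*-algebra $C$ is a *blend* of $C_1$ and $C_2$, via homomorphisms $i\colon C_1\to M(C)$ and $j\colon C_2\to M(C)$, if the products $i(c_1)j(c_2)$ lie in $C$ and span a dense subspace [Ex].

### Previous results

*Blends.* Brownlowe, Pask, Ramagge, Robertson and Whittaker proved that $C^*(K)$ is a blend of $C^*(G)$ and $C^*(H)$ when $G$ and $H$ are étale [BPRRW]. Duwenig and Li extended this to $\mathscr B\bowtie_\beta H$ with unital unit fibres [DL1, Theorem 5.4]. They later treated the full and reduced algebras of twists [DL3, Theorem 6.6]. Both extensions assume that $G$ and $H$ are étale. In [DL2] they construct a Haar system on the product from an invariant Haar system on a factor.

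*Embeddings.* The map $C^*(\mathscr B)\to C^*(\mathscr B\bowtie_\beta H)$ is injective for unital bundles and discrete groups [DL1, Theorem 6.6]. Embedding theorems are also known in these settings:

- Fell bundles restricted to subgroups of discrete groups [AEK];
- separable saturated bundles restricted to the kernel of a cocycle with values in a discrete group [Ho];
- open subgroupoids of étale groupoids, without coefficients (see [Hu, §7]).

All of these concern open subgroupoids, whereas $G$ is in general only closed in $K$. For a closed subgroup $G$ of a group $K$, the map $C^*(G)\to M(C^*(K))$ is classically injective if $G$ is open, normal or amenable. Bekka and Valette showed that injectivity fails for many lattices [BV].

### New results

Fix Haar systems on $G$ and $H$. We write $\int_{G^u}\cdots dg$ for the left Haar system and $\int_{G_u}\cdots dg$ for its image under inversion. Étale groupoids carry counting measures. The two factorisations give two measures of full support on $K^u$:
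$$\mu^u(F)=\int_{G^u}\int_{H^{s(g)}}F(gh)\,dh\,dg,\qquad \nu^u(F)=\int_{H^u}\int_{G^{s(h)}}F(hg)\,dg\,dh .$$
Call the Haar systems **matched** if there is a continuous $\rho\colon K\to(0,\infty)$ with $\nu^u=\rho\mu^u$ for all $u$. This is automatic in the following cases.

- *Étale groupoids.* Both measures are counting measure.
- *Locally compact groups.* The group $G\times H$ acts simply transitively on $K$ by $k\mapsto gkh^{-1}$, and Haar measure on $K$ is relatively invariant. It therefore has a continuous positive density with respect to $\mu$, and likewise with respect to $\nu$.
- *Smooth matched pairs of Lie groupoids with smooth Haar systems.* Both families are smooth positive densities along the fibres.
- *Semidirect products by a locally compact group preserving the Haar system of $G$.* Here $\mu=\nu$.

Call a Fell bundle $\mathscr C$ over $K$ **factorisable** if $\mathscr C_{gh}=\overline{\operatorname{span}}\,\mathscr C_g\mathscr C_h$ for all composable $g\in G$ and $h\in H$. Taking adjoints gives the same property for $hg$. Every $\mathscr B\bowtie_\beta H$ is factorisable. So is every saturated bundle, and in particular the line bundle of every twist.

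**Theorem A.** *Suppose that $G$ and $H$ have matched Haar systems. Then $K$ has a canonical Haar system, and the following hold.*

1. *For every factorisable $\mathscr C$, the algebra $C^*(\mathscr C)$ is a blend of $C^*(\mathscr C|_G)$ and $C^*(\mathscr C|_H)$, via canonical nondegenerate homomorphisms $i$ and $j$.*
2. *These descend to injective homomorphisms that make $C_r^*(\mathscr C)$ a blend of $C_r^*(\mathscr C|_G)$ and $C_r^*(\mathscr C|_H)$.*
3. *For every $(\mathscr B,\beta)$, the algebra $C^*(\mathscr B\bowtie_\beta H)$ is a blend of $C^*(\mathscr B)$ and $C^*(H)$. The same holds for the reduced algebras.*

Neither the matching nor the factorisability hypothesis can simply be dropped (§7).

We shall see that $h\mapsto h|_x$ induces a unitary $U_x\colon L^2(H_{s(x)})\to L^2(H_{r(x)})$. Say that the restriction action is **locally amenable** if, for every compact $Q\subset G$, every open $W$ with $X\subset W\subset H$, and every $\varepsilon>0$, there is $0\le\xi\in C_c(W)$ with
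$$\int_{H_u}\xi^2\le1\quad(u\in X),\qquad \int_{H_{r(x)}}\xi\;U_x\xi>1-\varepsilon\quad(x\in Q).$$

**Theorem B.** *In the setting of Theorem A, suppose that the restriction action is locally amenable. Then $i\colon C^*(\mathscr C|_G)\to M(C^*(\mathscr C))$ is injective for every factorisable $\mathscr C$. The hypothesis holds whenever $H$ is étale or $G$ is topologically amenable.*

For groups this condition is exact. The criterion even applies to closed subgroups that have no complement.

**Theorem C.** *Let $G$ be a closed subgroup of a locally compact group $K$. Let $o=eG$, and let $U$ be the quasi-regular representation on $L^2(K/G)$. The following are equivalent.*

- **(a)** *The canonical map $D\rtimes G\to M(D\rtimes K)$ of full crossed products is injective for every $K$-C\*-algebra $D$.*
- **(b)** *It is injective for $D=C_0(K/G)$.*
- **(c)** *For every compact $Q\subset G$, open $W\ni o$ and $\varepsilon>0$, there is a unit vector $0\le\xi\in C_c(W)$ with $\|U_x\xi-\xi\|<\varepsilon$ for all $x\in Q$.*

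*If $K=G\bowtie H$, they are also equivalent to:*

- **(d)** *$C^*(\mathscr B)\to M(C^*(\mathscr B\bowtie_\beta H))$ is injective for every $(\mathscr B,\beta)$.*

*If $K$ is a Lie group, they are also equivalent to:*

- **(e)** *The image of the isotropy representation $\theta\colon G\to GL(\mathfrak k/\mathfrak g)$ has amenable closure.*

In particular, for Lie groups the embedding theorem of [DL1] remains true whenever $\dim H\le1$. It fails for $G=SL_2(\mathbb Z)$ and $H=\mathbb T^2$. We do not claim the converse of Theorem B for general groupoids.

The proofs use Rieffel's method of induction [Ri] and Herz's device of passing to pointwise norms. Multiplier actions with a modular correction appear for scalar groupoid algebras in [BS]. Condition (c) is a homogeneous-space analogue of the small almost invariant neighbourhoods of [CPPR].

## 2. The Haar system

**Proposition 2.1.** *Suppose the Haar systems are matched. There are continuous homomorphisms $\delta_G\colon G\to(0,\infty)$ and $\delta_H\colon H\to(0,\infty)$, and a Haar system on $K$, such that*
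$$\int_{K^u}F=\int_{G^u}\int_{H^{s(g)}}F(gh)\delta_H(h)\,dh\,dg=\int_{H^u}\int_{G^{s(h)}}F(hg)\delta_G(g)\,dg\,dh. \tag{1}$$
*Moreover,*
$$\int_{G^{r(h)}}\phi=\int_{G^{s(h)}}\phi(h\cdot x)\,\delta_H(h|_x)^{-1}dx\qquad(h\in H),\tag{2}$$
$$\int_{H_{s(x)}}\psi=\int_{H_{r(x)}}\psi(h|_x)\,\delta_G(h\cdot x)\,dh\qquad(x\in G).\tag{3}$$

*Proof.* The family $\mu$ is left $G$-invariant, and $\nu=\rho\mu$ is left $H$-invariant. So left translation by $k=hg$ satisfies
$$k_*\mu^{s(k)}=c(k,\cdot)\mu^{r(k)},\qquad c(hg,l)=\rho(l)/\rho(h^{-1}l).$$
By continuity and full support, $c(kk',l)=c(k,l)c(k',k^{-1}l)$ everywhere.

Put $w(l)=c(l,l)$. Then $w(l)=c(k,l)w(k^{-1}l)$, which says that $w\mu$ is left invariant. Hence $w\mu$ is a Haar system. Since $c(g,\cdot)=1$ for $g\in G$, we have $w(gh)=w(h)$ and $w|_X=1$. With $\delta_H=w|_H$, this is the first formula in (1).

Fix $h\in H$. Let $m$ be the pullback of the Haar measure on $G^{r(h)}$ under the homeomorphism $G^{s(h)}\to G^{r(h)}$, $x\mapsto h\cdot x$. Invariance of $w\mu$ under $h$, together with left invariance in $H$, gives
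$$dt\,dm(x)=R(x,t)\,dt\,dx,\qquad R(x,t)=\frac{\delta_H((h|_x)^{-1}t)}{\delta_H(t)},$$
on the space of pairs $(x,t)$ with $t\in H^{s(h\cdot x)}$.

Test this identity against $\phi(x)\psi(t)$, where $\psi\in C_c(H)$ has integral $1$ over $H^{s(h\cdot x)}$ for all $x$ in a given compact set. This shows that $dm=R_0\,dx$ with $R_0$ continuous. By full support, $R(x,t)=R_0(x)$ everywhere. Taking $t=h|_x$ gives $R_0(x)=\delta_H(h|_x)^{-1}$, which is (2). Taking $x=s(h)$ then gives $\delta_H(h^{-1}t)=\delta_H(h)^{-1}\delta_H(t)$, so $\delta_H$ is a homomorphism.

Exchanging $G$ and $H$ produces $\delta_G$ and an analogue of (2). Under inversion that analogue becomes (3).

Finally, parametrise $k=gh'=hg'\in K^u$ by $(g,h)\in G^u\times H^u$. By (2) and its analogue,
$$d\nu^u=\delta_H(h')\,dg\,dh,\qquad d\mu^u=\delta_G(g')\,dg\,dh.$$
Hence $\delta_H(h')\mu^u=\delta_G(g')\nu^u$, which completes (1). ∎

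Inverting (1) gives
$$\int_{K_u}F=\int_{G_u}\int_{H_{r(g)}}F(hg)\delta_H(h)^{-1}dh\,dg=\int_{H_u}\int_{G_{r(h)}}F(gh)\delta_G(g)^{-1}dg\,dh.\tag{4}$$
By (3), the formula
$$(U_x\xi)(h)=\delta_G(h\cdot x)^{1/2}\,\xi(h|_x)$$
defines the unitaries announced in §1. They satisfy $U_xU_y=U_{xy}$.

## 3. Proof of Theorem A

Write $\Gamma_c(P)$ for the continuous compactly supported sections of $\mathscr C$ over a closed set $P\subset K$, and put $A=\Gamma_0(X;\mathscr C)$. On a groupoid, the product is convolution and the involution is $f^*(k)=f(k^{-1})^*$. The full C\*-norm is the supremum over $I$-norm decreasing representations.

*Convergence* in $\Gamma_c$ means uniform convergence with supports in a fixed compact set. It implies convergence in the C\*-norm. Inner products are linear in the second variable. We use two known facts.

**(F1) Density.** Let $\mathcal S$ be a space of continuous compactly supported sections of a Banach bundle over a locally compact space $Y$, with values dense in every fibre. Suppose $\mathcal S$ is invariant under multiplication by a uniformly dense subspace of $C_c(Y)$ that contains, for each compact set, a function equal to $1$ on it. Then every continuous compactly supported section is the limit of a sequence in $\mathcal S$.

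This follows from [DL1, Lemma 5.5] on multiplying by a cutoff. On $K$ we apply it with the span of the functions $gh\mapsto\phi(g)\psi(h)$, or of the functions $hg\mapsto\psi(h)\phi(g)$.

**(F2) Automatic boundedness.** Let $L$ be a homomorphism from the convolution algebra $\Gamma_c$ of a Fell bundle to the linear operators on a pre-Hilbert space. Suppose that:

- $\langle L(f)v,w\rangle=\langle v,L(f^*)w\rangle$;
- the matrix coefficients are continuous for the convergence above;
- the vectors $L(f)v$ span a dense subspace.

Then $L$ extends to a nondegenerate representation of the full C\*-algebra. This is [MW, Theorem 4.13] in the separable saturated case, and is proved in general in [BHM].

### The multiplier maps

For $P\in\{G,H,K\}$, with $\delta_K=1$, define
$$(f\cdot\zeta)(k)=\int_{P^{r(k)}}\delta_P(p)^{1/2}f(p)\zeta(p^{-1}k)\,dp\qquad(f\in\Gamma_c(P),\ \zeta\in\Gamma_c(K)).\tag{5}$$
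This section lies in $\Gamma_c(K)$ and depends continuously on each variable.

**Lemma 3.1.** *We have*
$$f\cdot(f'\cdot\zeta)=(f*f')\cdot\zeta,\qquad f\cdot(\zeta*\eta)=(f\cdot\zeta)*\eta,\qquad (f\cdot\zeta)^**\eta=\zeta^**(f^*\cdot\eta).$$

*Proof.* The first two identities follow from left invariance and multiplicativity of $\delta_P$. The third is standard for $P=K$, so by symmetry we may take $P=G$. For continuous compactly supported $\Phi$,
$$\int_{K^u}\int_{G^{s(l)}}\Phi(l,x)\,dx\,dl=\int_{K^u}\int_{G^{s(l)}}\Phi(lx,x^{-1})\delta_G(x)\,dx\,dl .$$
Indeed, put $l=hg$ and $y=gx$. By (1), the left side is
$$\int_{H^u}\int_{G^{s(h)}}\int_{G^{s(h)}}\Phi(hg,g^{-1}y)\delta_G(g)\,dy\,dg\,dh,$$
and the right side is the same integral with $g$ and $y$ interchanged. Apply this with $u=r(k)$ and
$$\Phi(l,x)=\delta_G(x)^{1/2}\zeta(x^{-1}l^{-1})^*f(x)^*\eta(l^{-1}k).$$
The two sides become $((f\cdot\zeta)^**\eta)(k)$ and $(\zeta^**(f^*\cdot\eta))(k)$. ∎

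**Lemma 3.2.** *For each $\zeta\in\Gamma_c(K)$ there are $e_n\in\Gamma_c(P)$ with $e_n\cdot\zeta\to\zeta$.*

*Proof.* Fix a compact neighbourhood $Q\subset P$ of $r(\operatorname{supp}\zeta)$, and let $\varepsilon>0$. By (F1), $A$ acts nondegenerately on $\Gamma_0(K;\mathscr C)$, and the restrictions to $X$ of elements of $\Gamma_c(P)$ are dense in $A$. So there is $a\in\Gamma_c(P)$ with $\|a(r(k))\zeta(k)-\zeta(k)\|<\varepsilon$ for all $k$.

By upper semicontinuity, the set of pairs $(p,k)$ with $p\in Q$, $r(p)=r(k)$ and
$$\|\delta_P(p)^{1/2}a(p)\zeta(p^{-1}k)-\zeta(k)\|\ge\varepsilon$$
is compact. Its projection to $P$ misses $X$. Choose $0\le\phi\in C_c(P)$, supported in $Q$ and off this projection, with $\int_{P^u}\phi\le1$ for all $u$ and equality for $u\in r(\operatorname{supp}\zeta)$. Then $\|(\phi a)\cdot\zeta-\zeta\|_\infty\le\varepsilon$, and the support of $(\phi a)\cdot\zeta$ lies in $Q\operatorname{supp}\zeta$. ∎

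### Part 1

Represent $C^*(\mathscr C)$ faithfully and nondegenerately on a Hilbert space. For $f\in\Gamma_c(G)$ put
$$i(f)\sum_n\zeta_nv_n=\sum_n(f\cdot\zeta_n)v_n .$$
This is well defined by the last identity of Lemma 3.1. The two lemmas verify the hypotheses of (F2), so $i$ extends to $C^*(\mathscr C|_G)$. Since $i(f)\zeta=f\cdot\zeta$, it takes values in $M(C^*(\mathscr C))$. It is nondegenerate by Lemma 3.2. Define $j$ in the same way.

For $f\in\Gamma_c(G)$ and $b\in\Gamma_c(H)$, formulas (1) and (5) give $f\cdot(b\cdot\zeta)=(f\bowtie b)*\zeta$, where
$$(f\bowtie b)(gh)=\delta_G(g)^{1/2}\delta_H(h)^{-1/2}f(g)b(h).\tag{6}$$
Thus $i(f)j(b)=f\bowtie b\in\Gamma_c(K)$. By factorisability and (F1), these sections span a dense subspace. This proves part 1.

### Part 2

Let $E_u$ be the Hilbert $\mathscr C_u$-module obtained by completing $\Gamma_c(K_u)$ for the inner product $\int_{K_u}\zeta(k)^*\eta(k)\,dk$. Let $\Lambda_u$ be the convolution representation on $E_u$, so that $\|\zeta\|_r=\sup_u\|\Lambda_u(\zeta)\|$. Define $E_u^G$ and $\Lambda_u^G$ likewise for $G$.

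By Lemmas 3.1 and 3.2, $\Lambda_u$ is nondegenerate, and its extension to multipliers sends $i(f)$ to $\zeta\mapsto f\cdot\zeta$. We must show that
$$\sup_u\|\Lambda_u(i(f))\|=\|f\|_r .$$

For $h\in H_u$, let $F_h$ be the Hilbert $\mathscr C_u$-module obtained in the same way from sections $g\mapsto\eta(g)\in\mathscr C_{gh}$ over $G_{r(h)}$. Multiplication gives an isometry $E^G_{r(h)}\otimes_{\mathscr C_{r(h)}}\mathscr C_h\to F_h$. It is onto by factorisability and (F1). Convolution by $f$ on $F_h$ corresponds to $\Lambda^G_{r(h)}(f)\otimes1$, so it has norm at most $\|f\|_r$.

For $\zeta\in\Gamma_c(K)$ define $\zeta_h\in F_h$ by $\zeta_h(g)=\delta_G(g)^{-1/2}\zeta(gh)$. By (4) and (5),
$$\langle\zeta,\zeta\rangle_{E_u}=\int_{H_u}\langle\zeta_h,\zeta_h\rangle\,dh,\qquad (f\cdot\zeta)_h=f*\zeta_h .$$
Hence $c:=\|\Lambda_u(i(f))\|\le\|f\|_r$.

Conversely, apply the bound $c$ to the section $gh\mapsto\psi(h)\zeta(gh)$, where $\psi\in C_c(H)$. We obtain
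$$\int_{H_u}|\psi(h)|^2\big(c^2\langle\zeta_h,\zeta_h\rangle-\langle f*\zeta_h,f*\zeta_h\rangle\big)\,dh\ge0 .$$
The bracket is a norm-continuous function $H_u\to\mathscr C_u$. Concentrating $\psi$ at $u$ shows that it is positive at $h=u$. The vectors $\zeta_u$ are dense in $E_u^G$, so $\|\Lambda_u^G(f)\|\le c$.

Thus $i$ descends to an isometry $C_r^*(\mathscr C|_G)\to M(C_r^*(\mathscr C))$. The same argument applies to $j$, and the blend property passes to the quotient.

### Part 3

Let $\mathscr C=\mathscr B\bowtie_\beta H$, so that $\mathscr C|_G=\mathscr B$. Define jointly continuous maps $\tau_h\colon\mathscr C_k\to\mathscr C_{hk}$ by
$$\tau_h(b,t)=(\beta_h(b),h|_x\,t)\qquad(b\in\mathscr B_x).$$
If $(e_\iota)$ is an approximate unit of $\mathscr B_{r(h)}$, then $\tau_hc=\lim(e_\iota,h)c$ and $(e_\iota,h)^*=(\beta_{h^{-1}}(e_\iota),h^{-1})$. Units act as the identity, and for $b\in\mathscr B$ we have, whenever the products are defined,
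$$\tau_h\tau_t=\tau_{ht},\quad \tau_h(cd)=(\tau_hc)d,\quad(\tau_hc)^*d=c^*\tau_{h^{-1}}d,\quad b\,\tau_hc=(b,h)c.$$

For $\phi\in C_c(H)$, define $\phi\cdot\zeta$ by (5) with $\phi(h)\tau_h$ in place of $f(h)$. These identities give Lemmas 3.1 and 3.2 with the same proofs; in Lemma 3.2, use $\tau_p$ in place of $a(p)$. As in part 1, we obtain $j_0\colon C^*(H)\to M(C^*(\mathscr C))$, and $i(f)j_0(\phi)$ is the section
$$gh\mapsto\delta_G(g)^{1/2}\delta_H(h)^{-1/2}\phi(h)\,(f(g),h).$$
These sections span a dense subspace by (F1).

For the reduced statement, use the decomposition of part 2 with $G$ and $H$ exchanged. The module $F_g$ is identified with $L^2(H_{r(g)})\otimes\mathscr C_g$ by $\xi\otimes c\mapsto(h\mapsto\xi(h)\tau_hc)$. On it, $\phi$ acts by the regular representation of $H$ tensored with $1$. So $j_0$ descends to $C_r^*(H)\to M(C^*_r(\mathscr C))$. ∎

## 4. Proof of Theorem B

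We induce a faithful representation from $G$ to $K$, and recover it from vectors concentrated near $G$.

### Step 1: induction

Let $\pi$ be a faithful nondegenerate representation of $C^*(\mathscr C|_G)$ on $\mathcal H$. For $\zeta,\eta\in\Gamma_c(K)$ put $[\zeta,\eta]=(\zeta^**\eta)|_G$. By (4),
$$[\zeta,\eta](y)=\int_{G_{r(y)}}\int_{H_{r(g)}}\delta_H(h)^{-1}\zeta(hg)^*\eta(hgy)\,dh\,dg.\tag{7}$$
Give the algebraic tensor product $\Gamma_c(K)\odot\mathcal H$ the form
$$\langle\zeta\otimes v,\eta\otimes w\rangle=\langle v,\pi([\zeta,\eta])w\rangle .$$

We claim that this form is positive. By (F1) and factorisability, it suffices to consider sums $\sum_{n=1}^N\zeta_n\otimes v_n$ with
$$\zeta_n(hg)=\delta_H(h)^{1/2}b_n(h)a_n(g),\qquad b_n\in\Gamma_c(H),\ a_n\in\Gamma_c(G).$$
The Gram matrix $c_{nm}(u)=\int_{H_u}b_n(h)^*b_m(h)\,dh$ is positive in $M_N(A)$. Write $c=d^*d$. With $A$ acting on $\Gamma_c(G)$ by left multiplication, (7) gives
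$$[\zeta_n,\zeta_m]=\sum_l(d_{ln}a_n)^**(d_{lm}a_m).$$
The form therefore takes the value $\sum_l\|\sum_n\pi(d_{ln}a_n)v_n\|^2\ge0$, as claimed.

Divide out the null vectors. Left convolution satisfies the hypotheses of (F2), with density supplied by Lemma 3.2. It gives a nondegenerate representation of $C^*(\mathscr C)$. In this representation $i(f)$ sends $\eta\otimes w$ to $(f\cdot\eta)\otimes w$. This is clear when $\eta$ is a convolution product, and follows in general from Lemma 3.2. Consequently
$$|\langle v,\pi([\zeta,f\cdot\eta])w\rangle|\le\|i(f)\|\,\|\zeta\otimes v\|\,\|\eta\otimes w\|.\tag{8}$$

### Step 2: localisation

Fix $f\in\Gamma_c(G)$ and $a,b\in\Gamma_c(K)$, and let $a_G,b_G$ be the restrictions to $G$. Let $\xi$ run through the net indexed by $(Q,W,\varepsilon)$ in the definition of local amenability. Put $(\xi a)(hg)=\xi(h)a(hg)$. We claim that, in $\Gamma_c(G)$,
$$[\xi a,f\cdot(\xi b)]\to a_G^**f*b_G,\qquad[\xi a,\xi a]\to a_G^**a_G.\tag{9}$$

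Insert (5) into (7) and substitute $p=h\cdot x$ using (2). Since $(h\cdot x)^{-1}h=h|_x\,x^{-1}$, we get
$$[\xi a,f\cdot(\xi b)](y)=\int_{G_{r(y)}}\int_{G^{r(g)}}\int_{H_{r(g)}}\xi(h)\,(U_x\xi)(h)\,T(y,g,x,h)\,dh\,dx\,dg,$$
where
$$T(y,g,x,h)=\delta_H(h)^{-1}\delta_H(h|_x)^{-1}\,a(hg)^*f(h\cdot x)\,b(h|_x\,x^{-1}gy)\in\mathscr C_y .$$
The section $T$ is continuous, compactly supported and independent of $\xi$. At the unit $h=r(g)$ it equals
$$T_0(y,g,x)=a(g)^*f(x)b(x^{-1}gy).$$
The integral of $T_0$ over $(g,x)$ is $(a_G^**f*b_G)(y)$.

Let $S$ be a compact set of triples $(y,g,x)$ outside which $T$ vanishes for all $h$, and let $\varepsilon>0$. The subset of $S\times H$ on which $T$ is defined and $\|T-T_0\|\ge\varepsilon$ is closed. Since $S$ is compact, its projection to $H$ is closed. This projection misses $X$, so eventually $\xi$ vanishes on it.

The weight $\xi\,U_x\xi$ is nonnegative, and its integral eventually lies in $[1-\varepsilon,1]$ for all triples in $S$. The innermost integral is then within $\varepsilon(1+\|T_0\|_\infty)$ of $T_0$ on $S$, and both vanish off $S$. The $(g,x)$-slices of $S$ have uniformly bounded measure. This proves the first limit in (9).

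The second limit follows in the same way from (7), with weight $\xi^2$. Here $\int_{H_u}\xi^2\to1$ uniformly on compact subsets of $X$, as one sees by taking $x=u$ in the definition.

Now put $\zeta=\xi a$ and $\eta=\xi b$ in (8) and pass to the limit:
$$|\langle\pi(a_G)v,\pi(f)\pi(b_G)w\rangle|\le\|i(f)\|\,\|\pi(a_G)v\|\,\|\pi(b_G)w\|.$$
The restrictions $a_G$ are dense in $C^*(\mathscr C|_G)$, so we may let $a_G$ and $b_G$ approach the members of an approximate unit. Hence $\|f\|=\|\pi(f)\|\le\|i(f)\|$, and $i$ is isometric.

### Step 3: the two special cases

Suppose $H$ is étale. Then $X$ is open in $H$, and (3) applied to the indicator function of $\{s(x)\}$ gives $\delta_G=1$. Any $\xi\in C_c(X)$ with $0\le\xi\le1$ and $\xi=1$ on $r(Q)\cup s(Q)$ has the required properties.

Suppose $G$ is topologically amenable. By [AR, §2.2] there is a net of functions $0\le\phi\in C_c(G)$ with $\int_{G^u}\phi\le1$ such that
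$$\int_{G^u}\phi\to1,\qquad \int_{G^{r(x)}}|\phi(x^{-1}g)-\phi(g)|\,dg\to0$$
uniformly on compact sets.

Given $\phi$ and $W$, the set $\{h|_g:h\notin W,\ g\in\operatorname{supp}\phi\}$ is closed and misses $X$. Choose $0\le\xi_0\in C_c(H)$ supported off this set, with $\int_{H_u}\xi_0^2=1$ for $u\in s(\operatorname{supp}\phi)$. Define $\xi\ge0$ by
$$\xi(h)^2=\int_{G^{s(h)}}\phi(g)\,(U_g\xi_0)(h)^2\,dg.$$
Then $\xi\in C_c(W)$ and $\int_{H_u}\xi^2=\int_{G^u}\phi$. On $H_{r(x)}$ we have
$$\|U_x\xi-\xi\|_2^2\le\|(U_x\xi)^2-\xi^2\|_1\le\int_{G^{r(x)}}|\phi(x^{-1}g)-\phi(g)|\,dg .$$
So the restriction action is locally amenable. ∎

## 5. Theorem C: conditions (a)–(d)

Give $K/G$ a quasi-invariant measure with continuous Radon–Nikodym derivatives. We use the standard model of induced representations [Fo, Chapter 6].

**(c) ⇒ (a).** Let $(\pi,\sigma)$ be a covariant representation of $(D,G)$ on $\mathcal H$. Consider continuous functions $F\colon K\to\mathcal H$ that are compactly supported modulo $G$ and satisfy $F(kg)=\sigma(g)^{-1}F(k)$. Their values $F(e)$ are dense in $\mathcal H$. The induced covariant representation $(\tilde\pi,V)$ of $(D,K)$ satisfies
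$$(\tilde\pi(d)F)(k)=\pi(k^{-1}d)F(k),\qquad (V_x(\xi F))(k)=(U_x\xi)(kG)\,F(x^{-1}k).$$
For $f\in C_c(G,D)$, the coefficient $\langle\xi F,(\tilde\pi\rtimes V|_G)(f)\,\xi F'\rangle$ equals
$$\int_G\int_{K/G}\xi\;U_x\xi\;\big\langle F(k),\pi(k^{-1}f(x))F'(x^{-1}k)\big\rangle\,d(kG)\,dx .$$
The inner product in the integrand is continuous in $(x,kG)$. Along the net given by (c), the integral therefore tends to $\langle F(e),(\pi\rtimes\sigma)(f)F'(e)\rangle$. Similarly, $\|\xi F\|\to\|F(e)\|$. Hence $\|(\pi\rtimes\sigma)(f)\|$ is at most the norm of $f$ in $M(D\rtimes K)$, which gives (a).

**(a) ⇒ (b)** is trivial.

**(b) ⇒ (c).** Let $\pi\rtimes V$ be a faithful nondegenerate representation of $C_0(K/G)\rtimes K$. By Mackey's imprimitivity theorem, we may assume that $V$ is induced from a unitary representation of $G$ and that $\pi$ acts by multiplication. By (b), $\pi\rtimes V|_G$ represents $B=C_0(K/G)\rtimes G$ faithfully.

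Evaluation at $o$ and the trivial representation of $G$ define a character $\chi$ of $B$. In a faithful representation, every pure state is a weak\* limit of vector states [Di, 3.4.1]. Choose unit vectors $\eta_\iota$ whose states converge to $\chi$.

Pick $z\in B$ with $0\le z\le1$ and $\chi(z)=1$. Then $\|z\eta_\iota-\eta_\iota\|\to0$. The map $x\mapsto V_xz\in B$ is norm continuous on $G$, and $\chi(V_xz)=1$. Hence $\langle\eta_\iota,V_x\eta_\iota\rangle\to1$ uniformly on compact subsets of $G$. In the same way, $\langle\eta_\iota,\pi(\phi)\eta_\iota\rangle\to\phi(o)$ for every $\phi\in C_0(K/G)$.

Put $\xi_\iota(kG)=\|\eta_\iota(k)\|$. These are nonnegative unit vectors in $L^2(K/G)$, and
$$\|U_x\xi_\iota-\xi_\iota\|\le\|V_x\eta_\iota-\eta_\iota\|,\qquad\int_W\xi_\iota^2\to1$$
for every open $W\ni o$. Approximating $1_W\xi_\iota$ in $L^2$ by nonnegative elements of $C_c(W)$ and normalising gives (c).

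**The case $K=G\bowtie H$.** The homeomorphism $H\to K/G$, $h\mapsto h^{-1}G$, sends $h|_x$ to $x^{-1}h^{-1}G$. It identifies the unitaries $U_x$ of §2 with the quasi-regular representation restricted to $G$. So (c) is local amenability, and Theorem B gives (c) ⇒ (d).

Conversely, let $D$ be a $K$-C\*-algebra. Its semidirect product bundle $D\times K$ equals $\mathscr B\bowtie_\beta H$, where $\mathscr B=D\times G$ and $\beta_h(d,x)=(hd,h\cdot x)$. Right translation in (1) shows that $\delta_G=\Delta_K/\Delta_G$, the ratio of the modular functions. The usual identifications $f\mapsto\Delta_G^{-1/2}f$ and $\zeta\mapsto\Delta_K^{-1/2}\zeta$ of the section algebras with crossed products therefore turn (5) into the canonical map. So (d) ⇒ (a). ∎

## 6. Theorem C: Lie groups

Let $M=K/G$ and $\mathfrak v=T_oM=\mathfrak k/\mathfrak g$. If a probability measure $p$ has density $\xi^2$ with $\xi\ge0$, then in the total variation norm
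$$\|U_x\xi-\xi\|^2\le\|x_*p-p\|\le2\|U_x\xi-\xi\|.\tag{10}$$

### (e) ⇒ (c)

Let $S=\overline{\theta(G)}$. Choose continuous compactly supported probability densities $\phi$ on $S$ and $q$ on $\mathfrak v$. Put $p=\int_S\phi(s)\,s_*q\,ds$. Then $p$ has a continuous compactly supported density, and
$$\|s_*p-p\|\le\|\phi(s^{-1}\cdot)-\phi\|_1 .$$
By Reiter's condition, we can make $\|\theta(x)_*p-p\|$ uniformly small for $x\in Q$.

Identify a neighbourhood of $o$ with a neighbourhood of $0\in\mathfrak v$, by a chart whose derivative at $o$ is the identity. As $t\to0$, the maps $v\mapsto t^{-1}x(tv)$ converge to $\theta(x)$ in $C^1$ on bounded sets, uniformly for $x\in Q\cup Q^{-1}$. Let $p_t$ be the image of $p$ under $v\mapsto tv$. The supports of the $p_t$ shrink to $o$, and
$$\|x_*p_t-p_t\|\to\|\theta(x)_*p-p\|$$
uniformly on $Q$. Now (10) gives (c).

### (c) ⇒ (e)

The rescaling argument cannot be reversed, because almost invariant densities may oscillate on arbitrarily small scales. Instead we push them forward along exactly equivariant maps.

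**Lemma 6.1.** *Let $\Sigma$ be a subgroup of a Lie group $L$. Suppose there are Borel probability measures $m_n$ on $L$ with $\|\gamma_*m_n-m_n\|\to0$ for every $\gamma\in\Sigma$, acting by left translation. Then $S=\overline\Sigma$ is amenable.*

*Proof.* A Borel cross-section for $S\backslash L$ gives an $S$-equivariant Borel map $L\to S$. Push the $m_n$ forward and take a weak\* cluster point. This is a $\Sigma$-invariant mean on $C_b(S)$. On functions whose left translates vary continuously in norm, it is $S$-invariant by density. Hence $S$ is amenable. ∎

By (c) and (10), there are absolutely continuous probability measures $p_n$ on $M$, with supports shrinking to $o$, such that $\|x_*p_n-p_n\|\to0$ for each $x\in G$. Let
$$N=\{k\in K:\operatorname{Ad}(k)\mathfrak g=\mathfrak g\},$$
with Lie algebra $\mathfrak n$. This closed group contains $G$ and normalises the identity component $G^0$. We treat the quotient $\mathfrak k/\mathfrak n$ and the subspace $\mathfrak n/\mathfrak g$ of $\mathfrak v$ separately.

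**Step 1: the image of $G$ in $GL(\mathfrak k/\mathfrak n)$ has amenable closure.** Let $d=\dim\mathfrak g$. The map
$$\Phi\colon M\to\mathbb P(\textstyle\bigwedge^d\mathfrak k),\qquad\Phi(kG)=\bigwedge^d\operatorname{Ad}(k)\mathfrak g,$$
is real analytic and equivariant, and $\ker d\Phi_o=\mathfrak n/\mathfrak g$. Let $M^0$ be the component of $o$ in $M$. Let $Z$ be the span of the lines in $\Phi(M^0)$, and put $\ell=\dim Z$. Both $M^0$ and $Z$ are $G$-invariant.

The $\ell$-tuples in $M^0$ whose images fail to span $Z$ form a proper analytic subset of the connected manifold $(M^0)^\ell$. This subset is null. So $\Phi$ sends almost every $(\ell+1)$-tuple in $M^0$ to a projective frame, that is, to $\ell+1$ lines any $\ell$ of which span $Z$.

The group $PGL(Z)$ acts simply transitively on projective frames. For large $n$, pushing forward $p_n^{\otimes(\ell+1)}$ therefore gives probability measures on $PGL(Z)$. They are asymptotically $G$-invariant, because
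$$\|(x_*p_n)^{\otimes(\ell+1)}-p_n^{\otimes(\ell+1)}\|\le(\ell+1)\|x_*p_n-p_n\|.$$
By Lemma 6.1, the closure of the image of $G$ in $PGL(Z)$ is amenable.

This closure fixes $\Phi(o)$ and preserves the tangent subspace $d\Phi_o(\mathfrak v)\cong\mathfrak k/\mathfrak n$. So the image of $G$ in $GL(\mathfrak k/\mathfrak n)$ lies in a continuous homomorphic image of an amenable group. Its closure is therefore amenable.

**Step 2: the image of $G$ in $GL(\mathfrak n/\mathfrak g)$ has amenable closure.** Fix a smooth positive measure $\omega$ on $K/N$. An absolutely continuous probability measure $p$ on $M$ disintegrates along $M\to K/N$ as
$$p=\int a(z)\,p_z\,d\omega(z),$$
where the $p_z$ are absolutely continuous probability measures on the fibres. Define
$$p^{[2]}=\int a(z)\,p_z\otimes p_z\,d\omega(z).$$
This construction does not depend on $\omega$, and it commutes with the action of $G$. It also satisfies
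$$\|p^{[2]}-p'^{[2]}\|\le3\|p-p'\|.\tag{11}$$
To see this, put $\kappa(z)=\|ap_z-a'p'_z\|$, so that $\int\kappa\,d\omega=\|p-p'\|$. Then $|a-a'|\le\kappa$, and hence $a'\|p_z-p_z'\|\le2\kappa$. Now (11) follows by taking norms and integrating in the identity
$$ap_z\otimes p_z-a'p'_z\otimes p'_z=(ap_z-a'p'_z)\otimes p_z+a'p'_z\otimes(p_z-p'_z).$$

Choose a smooth local section $\gamma$ of $K\to M$ with $\gamma(o)=e$. For $y,y'$ near $o$ and in the same fibre over $K/N$, set
$$\partial(y,y')=\log\big(\gamma(y)^{-1}\gamma(y')\,G^0\big)\in\mathfrak n/\mathfrak g,$$
where the logarithm is that of the Lie group $N/G^0$. Since $N/G^0\to N/G$ is a covering, $\partial(y,\cdot)$ is a local diffeomorphism on the fibre. Hence $m_n=\partial_*p_n^{[2]}$ is defined and absolutely continuous for large $n$.

Fix $x\in G$. Near $o$ we have $\gamma(xy)=x\gamma(y)x^{-1}c(y)$, where $c(y)\in G$ depends continuously on $y$ and $c(o)=e$. So $c(y)\in G^0$ near $o$. Since $G^0$ is normal in $N$, it follows that
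$$\partial(xy,xy')=\theta(x)\,\partial(y,y')$$
near $(o,o)$. By (11), $\|\theta(x)_*m_n-m_n\|\to0$.

Let $k=\dim\mathfrak n/\mathfrak g$. By absolute continuity, $m_n^{\otimes k}$ is carried by the ordered bases of $\mathfrak n/\mathfrak g$. The group $GL(\mathfrak n/\mathfrak g)$ acts simply transitively on these, so Lemma 6.1 completes the step.

**Step 3.** Consider the invertible operators on $\mathfrak v$ that preserve $\mathfrak n/\mathfrak g$ and whose two diagonal blocks lie in the closures from Steps 1 and 2. They form a closed group that is an extension of an amenable group by a vector group. This group is amenable and contains $\overline{\theta(G)}$ as a closed subgroup. This proves (e). ∎

## 7. Consequences and sharpness

**7.1. Matched pairs of Lie groups.** If $G$ and $H$ are Lie groups, then $K=G\bowtie H$ is locally Euclidean, and hence a Lie group by the Gleason–Montgomery–Zippin theorem. Under $K/G\cong H$, the operator $\theta(x)$ is the derivative at $e$ of $h\mapsto h|_{x^{-1}}$. Theorem C gives the following.

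- If $\dim H\le1$, then $GL(\mathfrak h)$ is abelian. So $C^*(\mathscr B)$ embeds for every $(\mathscr B,\beta)$.
- Let $G\subset GL_n(\mathbb R)$ be a countable group with the discrete topology, and let $K=\mathbb R^n\rtimes G$. The embedding holds for all bundles exactly when the closure of $G$ in $GL_n(\mathbb R)$ is amenable. For instance, it holds for countable free subgroups of $SO(3)$.
- Let $K=\mathbb T^2\rtimes SL_2(\mathbb Z)$, with $G=SL_2(\mathbb Z)$ and $H=\mathbb T^2$. The embedding fails for the unital saturated bundle $\mathscr B=C(\mathbb T^2)\times G$, where $H$ acts on $C(\mathbb T^2)$ by translation. So in [DL1, Theorem 6.6], the discrete group $H$ cannot be replaced by a compact abelian group.

**7.2. The embedding can fail for the trivial line bundle.** This example follows the property (T) argument of [BV]. Let $K=Sp_4(\mathbb R)$ act on $\mathbb R^4=\mathbb C^2$, and let $G$ be the stabiliser of the ray $\mathbb R_+e_1$. The subgroup $H=SU(2)$ acts simply transitively on rays, so $K=G\bowtie H$. The action of $G$ on $e_1^{\perp}/\mathbb Re_1$, where $\perp$ denotes the symplectic complement, retracts $G$ onto $S=Sp(\mathbb Ce_2)\cong SL_2(\mathbb R)$.

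Suppose $C^*(G)\to M(C^*(K))$ were injective. Using the retraction, every unitary representation of $S$ would be weakly contained in the restriction of the universal representation of $K$. Let $V_0$ be the orthogonal complement of the $K$-invariant vectors in that representation. Then $V_0|_S$ would weakly contain the complementary series, and hence their limit $1_S$.

By Cowling's theorem [Co], some tensor power of $V_0$ is weakly contained in the regular representation of $K$. Thus $1_S$ would be weakly contained in the regular representation of $S$. This contradicts the non-amenability of $SL_2(\mathbb R)$.

**7.3. Some matching of the Haar systems is needed.** Let $X=\{0,1\}^{\mathbb N}\times\{0,1\}^{\mathbb N}$, with points $(a,b)$. Let $G$ be the equivalence relation "same $b$" and $H$ the relation "same $a$". Then $G\bowtie H$ is the pair groupoid of $X$.

On the $G$-class of $b$, use the product measure under which $a_n=b_n$ with probability $2/3$. On the $H$-classes, use the uniform product measure. These families are continuous and have full support, so they are Haar systems.

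By the strong law of large numbers, a $G$-quasi-invariant measure is carried by the points where $a$ and $b$ agree with asymptotic frequency $2/3$. For $H$ the frequency is $1/2$. So no nonzero measure is quasi-invariant for both. By Renault's disintegration theorem, no nonzero nondegenerate representations of $C^*(G)$ and $C^*(H)$ induce the same representation of $C(X)$. Hence no nonzero blend via nondegenerate maps identifies the two copies of $C(X)$, as the blend of Theorem A does.

**7.4. In the étale case, factorisability is necessary.** Let $K$ be étale and let $\mathscr C$ be any Fell bundle over $K$. The construction of $i$ and $j$, and formula (6), do not use factorisability. Evaluation at a point of $K$ is contractive for the reduced norm. So if the sections (6) span a dense subspace of the full or the reduced algebra, then $\mathscr C_{gh}=\overline{\operatorname{span}}\,\mathscr C_g\mathscr C_h$. For étale pairs, the canonical maps therefore give a blend exactly when $\mathscr C$ is factorisable.
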